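\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.3cm]{geometry}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\cR}{\mathcal R}
\newcommand{\hc}{\hat\chi}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\diag}{diag}

\title[Germs without non-degenerate directions in any model]{Tangent to the identity germs without non-degenerate characteristic directions in any model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

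\begin{abstract}
Mongodi and Ruggiero gave a family of tangent to the identity germs of $(\C^3,0)$ whose generic member has only degenerate characteristic directions on a restricted class of modifications. We extend their theorem to all modifications and ramified covers, for directions that are not tangent to the exceptional divisor. We also characterize the members of the family for which it fails: their Zariski closure is an explicit subvariety of codimension $3$.
Then, in every dimension $d\ge3$ and for every order, we construct germs with an isolated fixed point that have neither such a non-degenerate direction in any model, nor a formal invariant curve.
\end{abstract}

\maketitle

\section*{Introduction}

Let $f:(\C^d,0)\to(\C^d,0)$ be a holomorphic germ tangent to the identity, and let $H$ be the homogeneous part of lowest degree $\nu$ of $f-\id$. The integer $\nu$ is the \emph{order} of $f$. A direction $[v]$ is \emph{characteristic} if $H(v)=\lambda v$, and it is \emph{non-degenerate} if moreover $\lambda\ne0$. Two classical strategies produce parabolic manifolds, the analogues of the Leau--Fatou petals.

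The first rests on the theorem of \'Ecalle \cite{Ec} and Hakim \cite{Ha}, which attaches parabolic curves to non-degenerate directions. If $f$ has no such direction, one looks for one after blowing up. Abate \cite{Ab} proved that this succeeds for every germ of $(\C^2,0)$ with an isolated fixed point.
The second rests on the theorem of L\'opez-Hernanz, Rib\'on, Sanz S\'anchez and Vivas \cite{LRSV}, which attaches parabolic manifolds to formal invariant curves that are not pointwise fixed. In dimension $2$ invariant curves always exist, by the theorem of Camacho and Sad \cite{CS,BCL}. We refer to \cite{LH} for a recent survey.

In dimension $3$ each strategy has a known counterexample. Abate and Tovena \cite{AT}, using the vector fields without separatrices of G\'omez-Mont and Luengo \cite{GL} (see \cite{LO} for higher dimensions), found germs without formal invariant curves. These germs have non-degenerate directions. Mongodi and Ruggiero \cite{MR} studied the family
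\begin{equation}\label{eq:family}
f(x,y,z)=\big(x+yz(y-z)+P,\ y+x(x^2-z^2)+Q,\ z+xz(y-z)+R\big),
\end{equation}
where $P=\sum P_{ijk}x^iy^jz^k$, $Q$ and $R$ have order at least $4$. Their main theorem \cite[Theorem A]{MR} says that the lifts of a generic member have only degenerate directions, on every modification with the following three properties: it is a composition of blow-ups of smooth centers, these centers lie in the singular locus of the saturated infinitesimal generator, and it dominates a specific resolution. They indicate some extensions, for instance to point blow-ups, and they suspect that the conclusion holds more generally \cite[\S5.4.2]{MR}. Their generic germs have formal invariant curves.

\smallskip

We impose no condition on the modification. A \emph{model} of $f$ is a pair $(\pi,g)$, where $\pi:(\C^d,0)\to(\C^d,0)$ is holomorphic with $\det D\pi\not\equiv0$, and $g$ is tangent to the identity with $\pi\circ g=f\circ\pi$. A direction is \emph{exceptional} if it is tangent to $\{\det D\pi=0\}$. We call $f$ \emph{stably degenerate} if, in every model, every non-degenerate characteristic direction of $g$ is exceptional. This implies the conclusion of \cite[Theorem A]{MR}, see \S\ref{ssec:models}. Exceptional directions do have to be set aside, see Remark \ref{rmk:exceptional}.

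Let $\Sigma$ be the set of members of \eqref{eq:family} satisfying
\[
R_{040}=0,\qquad R_{130}=P_{040},\qquad R_{050}=P_{040}(R_{031}-2Q_{040}).
\]

\begin{introthm}\label{thm:A}
Let $f$ be a member of the family \eqref{eq:family}.
\begin{enumerate}
\item[(i)] If $f\notin\Sigma$, then $f$ is stably degenerate.
\item[(ii)] If $f\in\Sigma$ and $Q_{040}(2Q_{040}-P_{130}+R_{220})\neq0$, then a non-exceptional non-degenerate direction appears after blowing up the origin and then a line of the exceptional plane.
\end{enumerate}
\end{introthm}

So the complement of $\Sigma$ is the largest Zariski open set of parameters on which the conclusion holds. Proposition \ref{prop:criterion} settles the remaining members by a necessary and sufficient condition.

Our second result shows that the two strategies can fail for the same germ.

\begin{introthm}\label{thm:B}
For all $d\ge3$ and $\nu\ge2$ there are a polynomial germ $F:(\C^d,0)\to(\C^d,0)$, tangent to the identity and of order $\nu$, and an integer $n$, with the following property. Every germ $f=F+O(\|x\|^n)$ has an isolated fixed point, is stably degenerate, and has no formal invariant curve.
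\end{introthm}

The range of dimensions is optimal by \cite{Ab,CS}. The theorem does not rule out parabolic curves: it says that neither strategy can find them. Finally, stable degeneracy can be forced by the leading term alone.

\begin{introthm}\label{thm:C}
For all $d\ge3$ and $\nu\ge2$ there is a homogeneous map $H:\C^d\to\C^d$ of degree $\nu$, with finitely many characteristic directions, such that every germ $f=\id+H+O(\|x\|^{\nu+1})$ is stably degenerate.
\end{introthm}

The proof in \cite{MR} follows the singularities through successive blow-ups. We use instead an object that can be pushed down from any model. A non-degenerate direction carries a formal trajectory, which is a series in $t^{-1/k}$ whose coefficients are polynomials in $\log t$, and the variational equation along it has a regular singularity. For Theorems \ref{thm:A} and \ref{thm:C} we show that trajectories have irregular variational equations. For Theorem \ref{thm:B} we show that there is no trajectory at all.

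Series of this kind come from \cite{Ec,Ha}. Linearizing along an invariant curve is central in \cite{LRSV}, and Lemma \ref{lem:nilpotent} is a version of a classical test for regular singularities. The idea of removing separatrices by imposing resonances is due to \cite{GL}, and our analysis of leading terms is in the spirit of the Newton polygon method of \cite{Ca}.

\smallskip

Section \ref{sec:background} fixes the notation, and Section \ref{sec:traj} introduces trajectories. Sections \ref{sec:family}, \ref{sec:none} and \ref{sec:homog} prove Theorems \ref{thm:A}, \ref{thm:B} and \ref{thm:C} respectively.

\section{Background}\label{sec:background}

\subsection{Models}\label{ssec:models}
A \emph{smooth modification} is a proper bimeromorphic map from a manifold to $(\C^d,0)$ that is an isomorphism outside the preimage of $0$. It gives a model at each point over $0$ where the lift of $f$ is a tangent to the identity germ, and $E=\{\det D\pi=0\}$ is then the usual exceptional divisor. Orbifold charts of weighted blow-ups and ramified covers give models in the same way.

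A direction $[v]$ is exceptional when the lowest homogeneous part of $\det D\pi$ vanishes at $v$. Suppose that $g$ fixes $E$ pointwise, as it does for the modifications in \cite[Theorem A]{MR}. Then a reduced equation of $E$ divides $g-\id$, so exceptional directions are degenerate. If $f$ is stably degenerate, such a $g$ therefore has only degenerate characteristic directions.

\subsection{Infinitesimal generators}
We write $f=\exp\chi$, where the formal vector field $\chi$ is the derivation
\[
\chi=\sum_{n\ge1}\frac{(-1)^{n+1}}{n}(f^*-\id)^n
\]
of $\C[[x_1,\dots,x_d]]$. We have $\chi=(f-\id)-\frac12DH\cdot H+O(\|x\|^{2\nu})$. The series shows that an ideal invariant under $f^*$ is invariant under $\chi$. It also shows that, for a model $(\pi,g)$ with $g=\exp\xi$,
\begin{equation}\label{eq:related}
\chi\circ\pi=D\pi\cdot\xi .
\end{equation}

\subsection{Series with logarithms}
Write $L=\log t$. Let $\K$ be the field of Hahn series in the monomials $t^{-a}L^b$, with $a,b\in\mathbb Q$, ordered by their growth as $t\to+\infty$. The symbols $O$, $o$ and $\asymp$ compare leading monomials, and \emph{bounded} means $O(1)$. We write $u\succ v$ for $u\ne0$ and $v=o(u)$. A bounded element is a constant plus $o(1)$. Formal power series can be evaluated at elements that are $o(1)$, and the derivation $'=d/dt$ obeys the chain rule. Moreover
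\begin{equation}\label{eq:hopital}
u\asymp t^{-a}L^b\quad\Longrightarrow\quad tu'/u=-a+o(1).
\end{equation}
In particular $u'=O(u/t)$ for every $u\in\K$.

Let $\cR\subset\K$ be the set of series $\sum_{n\ge1}p_n(L)t^{-n/k}$, with $k\ge1$ an integer and $p_n\in\C[L]$. It is stable under substitution into power series without constant term. A non-zero element of $\cR$ has leading monomial $t^{-a}L^b$ with $a>0$ and $b\ge0$.

\section{Formal trajectories}\label{sec:traj}

\subsection{Existence}

\begin{defi}
A \emph{trajectory} of $\chi$, or of $f=\exp\chi$, is a non-zero $\gamma\in\cR^d$ such that $\gamma'=\chi(\gamma)$.
\end{defi}

For a trajectory we have $f(\gamma)=\sum_{n\ge0}\gamma^{(n)}/n!$. Hence, by \eqref{eq:hopital},
\begin{equation}\label{eq:difference}
f_j(\gamma)-\gamma_j=\gamma_j'\,(1+o(1))\qquad(1\le j\le d).
\end{equation}

The next lemma is the formal part of the \'Ecalle--Hakim theorem.

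\begin{lem}\label{lem:EH}
Let $\xi$ be a formal vector field whose lowest part $H$ has degree $k+1\ge2$. Suppose that $H(v)=-v/k$ with $v\ne0$. Then $\xi$ has a trajectory $\eta=t^{-1/k}v+\sum_{n\ge2}t^{-n/k}\eta_n(L)$.
\end{lem}

\begin{proof}
Compare the coefficients of $t^{-n/k}$ in $t\eta'=t\xi(\eta)$. For $n=1$ we get the hypothesis. For $n\ge2$ we get that $\big(\frac{d}{dL}-\frac nk-DH(v)\big)\eta_n$ equals a polynomial in $\eta_2,\dots,\eta_{n-1}$. For any constant matrix $A$ the operator $\frac d{dL}-A$ is surjective on $\C[L]^d$, so we can solve recursively.
\end{proof}

Every non-degenerate direction has a representative $v$ as in the lemma.

\begin{prop}\label{prop:curve}
If $f$ has an isolated fixed point and a formal invariant curve, then it has a trajectory.
\end{prop}

\begin{proof}
Let $\delta(u)$ be a parametrization of the curve, of order $m$. The curve is invariant under $\chi$, so $\chi(\delta)=h\,d\delta/du$ for some $h\in\C((u))$. We have $h\ne0$ because the curve is not pointwise fixed, and $\ord h\ge2m-(m-1)\ge2$. Lemma \ref{lem:EH} in dimension one gives a non-zero $u\in\cR$ with $u'=h(u)$. Then $\delta(u)$ is a trajectory.
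\end{proof}

\subsection{Fuchsian trajectories}
For a matrix $A\in M_d(\K)$ and $G\in GL_d(\K)$, the substitution $Y=G\widetilde Y$ turns the system $tY'=AY$ into the system with matrix $G[A]=G^{-1}AG-tG^{-1}G'$.

\begin{defi}
The matrix $A$ is \emph{Fuchsian} if $G[A]$ is bounded for some $G$. A trajectory $\gamma$ is \emph{Fuchsian} if $tD\chi(\gamma)$ is Fuchsian.
\end{defi}

\begin{prop}\label{prop:obstruction}
If $f$ is not stably degenerate, then it has a Fuchsian trajectory.
\end{prop}

\begin{proof}
Let $(\pi,g)$ be a model with a non-exceptional non-degenerate direction $[v]$. Write $g=\exp\xi$, and let $\eta$ be given by Lemma \ref{lem:EH}. Since $[v]$ is not exceptional, $G=D\pi(\eta)$ is invertible. By \eqref{eq:related}, $\gamma=\pi(\eta)$ satisfies $\gamma'=G\eta'=\chi(\gamma)$, and $\gamma\ne0$ because $\eta'\ne0$. Differentiating \eqref{eq:related} and evaluating at $\eta$ gives $D\chi(\gamma)G=G'+G\,D\xi(\eta)$. Thus $G[tD\chi(\gamma)]=tD\xi(\eta)$. This is bounded, because $D\xi$ has order at least $k$ and $\eta=O(t^{-1/k})$.
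\end{proof}

\begin{lem}\label{lem:nilpotent}
Let $A$ be Fuchsian. Then $\tr A$ is bounded. If $A=r(A_0+o(1))$ with $r\succ1$ and $A_0\in M_d(\C)$, then $A_0$ is nilpotent.
\end{lem}

\begin{proof}
Let $G[A]$ be bounded. Gaussian elimination with largest pivots gives $G=U\Lambda V$, where $U^{\pm1}$ and $V^{\pm1}$ are bounded and $\Lambda=\diag(\lambda_1,\dots,\lambda_d)$ satisfies $\lambda_{i+1}=O(\lambda_i)$. By \eqref{eq:hopital}, the matrix $B=(U\Lambda)[A]=V^{-1}[G[A]]$ is bounded, and
\[
U^{-1}AU=\Lambda B\Lambda^{-1}+t\Lambda'\Lambda^{-1}+tU^{-1}U'=\Lambda B\Lambda^{-1}+O(1).
\]
So the entries of $U^{-1}AU$ on and below the diagonal are bounded. This bounds the trace. It also shows that $U_0^{-1}A_0U_0$ is strictly upper triangular, where $U_0$ is the constant term of $U$.
\end{proof}

Every trajectory can be written as $\gamma=\rho\,(v+o(1))$, with $\rho$ a monomial and $v\in\C^d\setminus\{0\}$. We say that it is \emph{tangent} to $[v]$.

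\begin{prop}\label{prop:direction}
Suppose that all characteristic directions of $f$ are degenerate. If a Fuchsian trajectory is tangent to $[v]$, then $H(v)=0$ and $DH(v)$ is nilpotent.
\end{prop}

\begin{proof}
By \eqref{eq:hopital}, the equation $t\gamma'=t\chi(\gamma)$ reads $-av+o(1)=t\rho^{\nu-1}(H(v)+o(1))$ with $a>0$. If $t\rho^{\nu-1}$ were bounded, $[v]$ would be a non-degenerate direction. So $t\rho^{\nu-1}\succ1$ and $H(v)=0$. Now apply Lemma \ref{lem:nilpotent} to $tD\chi(\gamma)=t\rho^{\nu-1}(DH(v)+o(1))$.
\end{proof}

\section{The family of Mongodi and Ruggiero}\label{sec:family}

\subsection{Characteristic directions}
Let $f$ be as in \eqref{eq:family}. By \cite[\S2.2]{MR} its characteristic directions are all degenerate, and they are represented by
\[
v_1=(0,0,1),\quad v_2=(0,1,1),\quad v_3=(1,1,1),\quad v_4=(-1,1,1),\quad v_5=(0,1,0).
\]
We have
\[
DH=\begin{pmatrix}0&2yz-z^2&y^2-2yz\\3x^2-z^2&0&-2xz\\yz-z^2&xz&xy-2xz\end{pmatrix}.
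\]
The trace of $DH^2$ is $2$ at $v_1$ and $-2$ at $v_2$. The trace of $DH$ is $-1$ at $v_3$ and $1$ at $v_4$. By Proposition \ref{prop:direction}, every Fuchsian trajectory is tangent to $[v_5]$.

The field $\chi=(\chi_1,\chi_2,\chi_3)$ agrees with $f-\id$ up to degree $4$. The coefficients of $y^5$ agree as well, because $H$ vanishes on the $y$-axis.

\begin{prop}\label{prop:sigma}
If $\gamma=(x,y,z)$ is a Fuchsian trajectory of $f$, then $x,z=O(y^2)$ and $f\in\Sigma$.
\end{prop}

\begin{proof}
We know that $x,z=o(y)$. By \eqref{eq:hopital},
\[
1/t\asymp\chi_2(\gamma)/y=o(xy)+O(y^3).
\]
By Lemma \ref{lem:nilpotent}, $\dv\chi(\gamma)=xy+o(xy)+O(y^3)$ is $O(1/t)$. These two estimates give $x=O(y^2)$ and $1/t=O(y^3)$.

Then $\chi_1(\gamma)=x'=O(y^5)$. Since $\chi_1(\gamma)=yz(y-z)+O(y^4)$, we get $z=O(y^2)$. Hence $\chi_1(\gamma)=y^2z+P_{040}y^4+O(y^5)$, and so
\[
z=-P_{040}y^2+O(y^3).
\]
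We differentiate this, using $y'=Q_{040}y^4+O(y^5)$, and compare with $\chi_3(\gamma)$. Writing $\theta=R_{130}-P_{040}$, we find
\begin{equation}\label{eq:third}
-2P_{040}Q_{040}y^5=R_{040}y^4+\theta xy^3+(R_{050}-P_{040}R_{031})y^5+O(y^6).
\end{equation}
Thus $R_{040}=0$.

All entries of $D\chi(\gamma)$ are $O(y^3)$, except for $\partial_z\chi_1=y^2+O(y^3)$. Moreover $\partial_x\chi_3=\theta y^3+O(y^4)$ and $\partial_y\chi_3=O(y^4)$. With $G=\diag(1,1,y^{1/2})$ we obtain
\[
G[tD\chi(\gamma)]=ty^{5/2}\left(\begin{pmatrix}0&0&1\\0&0&0\\\theta&0&0\end{pmatrix}+o(1)\right),\qquad ty^{5/2}\succ1 .
\]
Lemma \ref{lem:nilpotent} gives $\theta=0$. The last equation of $\Sigma$ now follows from \eqref{eq:third}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}
Part (i) follows from Propositions \ref{prop:obstruction} and \ref{prop:sigma}.

For (ii), put $\zeta=z+P_{040}y^2$, and give $(x,y,\zeta)$ the weights $(2,1,3)$. In these coordinates $f=(x+F_1,y+F_2,\zeta+F_3)$, where the $F_i$ have order at least $3$. The equations of $\Sigma$ say that the coefficients of $y^4$, $xy^3$ and $y^5$ in $F_3$ vanish. So, up to terms of higher weight and for some constants $a,b,c$,
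\[
F_1=y^2\zeta+P_{130}xy^3+ay^5,\qquad F_2=Q_{040}y^4,\qquad
F_3=xy\zeta+R_{031}y^3\zeta+R_{220}x^2y^2+bxy^4+cy^6.
\]

The substitution $x=uy$, $\zeta=vy^2$ is a chart of the blow-up of the origin followed by the blow-up of the line $\{z=0\}$ of the exceptional plane. Its exceptional divisor is $\{y=0\}$. It turns a monomial of weight $W$ and degree at least $3$ into a monomial of degree $W$ divisible by $y^3$. The lift
\[
g(u,y,v)=\left(\frac{u+F_1/y}{1+F_2/y},\ y+F_2,\ \frac{v+F_3/y^2}{(1+F_2/y)^2}\right)
\]
is therefore holomorphic and tangent to the identity of order $4$. With $q=Q_{040}$, the value of its leading part at $(u,1,v)$ is
\[
\big(v+(P_{130}-q)u+a,\ \ q,\ \ uv+(R_{031}-2q)v+R_{220}u^2+bu+c\big).
\]
This equals $q\,(u,1,v)$ exactly when $v=(2q-P_{130})u-a$ and $u$ is a root of a quadratic polynomial with leading coefficient $2q-P_{130}+R_{220}$. By hypothesis such a root exists and $q\ne0$. The direction $[u:1:v]$ is non-degenerate and non-exceptional. \qed

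\subsection{The remaining members}
Blow up the origin and use the chart $x=\tilde xy$, $z=\tilde zy$. There $\chi=y^2\hc$, and $\hc(y)=yB$ with $B=\tilde x(\tilde x^2-\tilde z^2)+O(y)$. Put
\[
\tau=y^{-2}\dv\chi,\qquad w=\hc(\tau),\qquad C=\hc(w),
\]
where the divergence is taken in the original coordinates. The linear parts of $\tau$ and $w$ are $\tilde x$ and $\tilde z$, up to multiples of $y$. So $(\tau,y,w)$ are formal coordinates, in which
\[
\hc=w\,\partial_\tau+yB\,\partial_y+C\,\partial_w,\qquad B(0)=B_\tau(0)=B_w(0)=0 .
\]
Subscripts denote partial derivatives. Let $e=\ord B(0,y,0)$. If $e<\infty$, set
\[
m=\min\{e,\ \ord C_{\tau\tau}(0,y,0)\},\qquad n=2e-m\ge e .
\]
A dot denotes $y\,d/dy$. For $\varphi\in y^e\C[y]$, let $\psi\in y^{2e}\C[[y]]$ be the solution of $\psi=\dot\varphi\,B(\varphi,y,\psi)$, and let $\Gamma$ be the curve $\{\tau=\varphi,\ w=\psi\}$, parametrized by $y$.

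\begin{prop}\label{prop:criterion}
A member $f$ of \eqref{eq:family} fails to be stably degenerate if and only if $e<\infty$ and there is $\varphi\in y^e\C[y]$, of degree at most $n$, such that
\begin{equation}\label{eq:criterion}
\ord C_w|_\Gamma\ge e,\qquad \ord C_\tau|_\Gamma\ge2e,\qquad \ord\,(C-\dot\psi B)|_\Gamma>n+2e .
\end{equation}
In that case a non-exceptional non-degenerate direction appears on a smooth modification.
\end{prop}

\begin{proof}
\emph{Step 1: an expansion.} Suppose that $e<\infty$ and that the first two conditions in \eqref{eq:criterion} hold. Put $\sigma=\tau-\varphi$ and $\varpi=w-\psi$, and give $(\sigma,y,\varpi)$ the weights $(n,1,n+e)$. We have $\ord C_{\tau\tau}|_\Gamma\ge m$ and $m+2n=n+2e$. So Taylor's formula along $\Gamma$ gives
\begin{equation}\label{eq:expansion}
\begin{aligned}
\hc(y)&=b\,y^{e+1}+(\text{terms of higher weight}),\quad b\ne0,\\
\hc(\sigma)&=\varpi-\dot\varphi\,(B-B|_\Gamma),\\
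\hc(\varpi)&=(C-\dot\psi B)|_\Gamma+\Theta ,
\end{aligned}
\end{equation}
where $\Theta$ lies in the ideal $\langle\sigma,\varpi\rangle$ and has weight at least $n+2e$.

\emph{Step 2: necessity.} Let $\gamma$ be a Fuchsian trajectory, given by Proposition \ref{prop:obstruction}. By Proposition \ref{prop:sigma} we can evaluate series in $(\tilde x,y,\tilde z)$ along $\gamma$, and all estimates below are along $\gamma$. We have $y^2B=y'/y\asymp1/t$, hence $\hc(u)=O(Bu)$ for every series $u$. Lemma \ref{lem:nilpotent} gives $\tau=O(B)$, so $w=O(B^2)$, $C=O(B^3)$ and $\hc(C)=O(B^4)$. It follows that $B=B(0,y,0)+o(B)$. Therefore $e<\infty$, $B\asymp y^e$ and $yB_y=O(y^e)$.

In the unknowns $(\delta\tau,\delta y/y,\delta w)$, the variational equation has the Fuchsian matrix
\[
A=ty^2\begin{pmatrix}0&2w&1\\B_\tau&2B+yB_y&B_w\\C_\tau&2C+yC_y&C_w\end{pmatrix},\qquad ty^2\asymp y^{-e}.
\]
Its trace is bounded, so $C_w=O(y^e)$. Suppose that $r=C_\tau^{1/2}\succ y^e$. From $\hc(C)=wC_\tau+yBC_y+CC_w$ we get $yC_y=O(y^er^2)$. With $G=\diag(y^e,1,y^er)$ we obtain
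\[
G[A]=ty^2r\left(\begin{pmatrix}0&0&1\\0&0&0\\1&*&0\end{pmatrix}+o(1)\right),
\]
which contradicts Lemma \ref{lem:nilpotent}. Hence $C_\tau=O(y^{2e})$.

We claim that $\tau=\varphi(y)+o(y^n)$ for some $\varphi$ as in the statement. If $m=e$, then $n=e$ and this is clear. If $m<e$, write
\[
C_\tau(y^eu,y,0)=c_1(y)+y^{e+m}\big(c_2(y)u+y^{e-m}u^2c_3(y^eu,y)\big),\qquad c_2(0)\ne0 .
\]
This expression is $O(y^{2e})$ at the bounded element $u=\tau/y^e$. So $\ord c_1\ge e+m$. By the implicit function theorem the expression has a zero $u_0\in\C[[y]]$, and $\tau/y^e-u_0=O(y^{e-m})$. Thus $\tau=y^eu_0+O(y^n)$, which proves the claim.

Now $\sigma=o(y^n)$ and $\varpi=O(y^{2e})$. So $C_w-C_w|_\Gamma=O(y^e)$ and $C_\tau-C_\tau|_\Gamma=O(y^m\sigma)+O(\varpi)=O(y^{2e})$. This gives the first two conditions in \eqref{eq:criterion}, and Step 1 applies. Since $\hc(\sigma)=o(y^{n+e})$, the second line of \eqref{eq:expansion} gives $\varpi=o(y^{n+e})$. Then $\hc(\varpi)$ and $\Theta$ are both $o(y^{n+2e})$, and the third condition follows.

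\emph{Step 3: sufficiency.} By \eqref{eq:criterion} and \eqref{eq:expansion}, the series $\hc(\sigma)$, $\hc(y)$, $\hc(\varpi)$ have weights at least $n+e$, $e+1$, $n+2e$. Their terms of these weights that depend on $y$ alone are $0$, $by^{e+1}$, $0$. This remains true after replacing $\sigma$ and $\varpi$ by truncations of high order, which are polynomials in $(\tilde x,y,\tilde z)$.

Define $\pi$ by $\sigma=Uy^{n-1}$ and $\varpi=Vy^{n+e-1}$. A monomial of weight $W$ becomes a monomial of degree $W$, in which $y$ has exponent at least $W(n-1)/n$. Since $e\le n$, it follows that $y^{n-1}$ divides $y^2\hc(\sigma)$ and $y^{n+e-1}$ divides $y^2\hc(\varpi)$. So $\chi$ lifts to a formal vector field $\xi$ in $(U,y,V)$. This field has order $e+3$, and its leading part takes the value $(0,b,0)$ at $(0,1,0)$.

The formal map $g=\exp\xi$ satisfies $\pi\circ g=f\circ\pi$. Its components are thus quotients of convergent series, so they converge. The direction $[0:1:0]$ is non-degenerate for $g$, and it is transverse to $E=\{y=0\}$.

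Finally, $(U,y,V)$ are coordinates at a smooth point of the blow-up of the ideal $\langle y^{n+e-1},y^e\sigma,\varpi\rangle$. This ideal is generated by polynomials, so it extends to an ideal sheaf cosupported in the exceptional plane. Blowing it up and resolving the singularities \cite{Hi} gives the required smooth modification.
\end{proof}

\begin{rmk}\label{rmk:exceptional}
Exceptional non-degenerate directions occur for every member of \eqref{eq:family}. Take a point $(x_0,0,z_0)$ of the exceptional plane at which $c=\hc(\tilde x)$ does not vanish. The substitution $\tilde x=x_0+a^2b$, $y=ab$ comes from two blow-ups of curves. The lift of $f$ in the coordinates $(a,b,\tilde z-z_0)$ has leading part $c\,(ab,-b^2,0)$. The direction $[0:1:0]$ is non-degenerate, but it is tangent to the exceptional component $\{a=0\}$, which is not pointwise fixed.
\end{rmk}

\section{Germs without trajectories}\label{sec:none}

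Let $d\ge3$, and read indices modulo $d$. We start from the cyclic system $x_j'=x_{j-1}^{a_j}$ and add two monomials $M$ and $N$. Their coefficients are tuned so that the leading terms of a trajectory can never balance.

\subsection{A simplex of exponents}
Fix integers $a_j\ge2$, and put $A=a_1\cdots a_d$. For $\omega\in\mathbb R^d$ set
\[
\eps_j(\omega)=a_j\omega_{j-1}-\omega_j-1 .
\]
Define $u^j\in\mathbb R^d$ by $u^j_j=1/(A-1)$ and $u^j_i=a_iu^j_{i-1}$ for $i\ne j$. These vectors have positive entries, and
\begin{equation}\label{eq:basis}
\omega=\sum_j\big(1+\eps_j(\omega)\big)u^j .
\end{equation}
In particular $\omega^*=\sum_ju^j$ is the only common zero of the $\eps_j$.

Fix integers $p_j\ge1$ such that $p\cdot\omega^*<1$, and such that there is a monomial $N$ with
\[
N^2=M\,x_1^{a_2}/x_2,\qquad\text{where }M=x_1^{p_1}\cdots x_d^{p_d}.
\]
The set $\Delta=\{p\cdot\omega=1,\ \eps_j\ge0\text{ for all }j\}$ is a simplex in the positive orthant. Its vertices are
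\[
\omega^j=\omega^*+\frac{1-p\cdot\omega^*}{p\cdot u^j}\,u^j .
\]

\begin{lem}\label{lem:simplex}
\textup{(a)} On $\Delta$, the ratio $\omega_j/\omega_{j-1}$ attains its minimum only at $\omega^j$.

\textup{(b)} On $\Delta\cap\{\eps_2=0\}$, the ratio $\omega_2/\omega_1$ attains its minimum only at $\omega^1$.
\end{lem}

\begin{proof}
(a) We have $\omega_j/\omega_{j-1}=a_j-(1+\eps_j)/\omega_{j-1}$. By \eqref{eq:basis},
\[
\frac{\omega_{j-1}}{1+\eps_j}=u^j_{j-1}+\sum_{i\neq j}u^i_{j-1}\frac{1+\eps_i}{1+\eps_j}.
\]
At $\omega^j$, and only there, $\eps_j$ is maximal and the other $\eps_i$ vanish.

(b) Here $\omega_2/\omega_1=a_2-1/\omega_1$, so we must minimize $\omega_1$. The ratio $u^j_i/u^j_1$ equals $a_2\cdots a_i/A$ if $1<j\le i$, and $a_2\cdots a_i$ otherwise. So $p\cdot u^j/u^j_1$ is strictly largest for $j=1$, and $\omega^j_1$ is strictly smallest for $j=1$.
\end{proof}

Define $c_1,\dots,c_d>0$ by $c_2=1$ and $c_j/c_{j-1}=\omega^j_j/\omega^j_{j-1}$ for $2\le j\le d$. By (a), for $\omega\in\Delta$ and $2\le j\le d$,
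\begin{equation}\label{eq:chain}
\omega_{j-1}/c_{j-1}\le\omega_j/c_j,\qquad\text{with equality if and only if }\omega=\omega^j .
\end{equation}
Put $\kappa=\omega^1_1/\omega^1_2$ and $\mu=\omega^1_3/(c_3\omega^1_2)$. By \eqref{eq:chain} we have $0<\kappa<c_1$ and $\mu>1$. Define real numbers $\alpha$ and $\beta$ by
\begin{equation}\label{eq:alphabeta}
\kappa(\alpha-1)=c_1\alpha,\qquad \alpha+\beta=\mu(\alpha+\beta+1).
\end{equation}
Then $\alpha<0$ and $\alpha+\beta<-1$. In particular $\alpha$, $\alpha+\beta+1$ and $2\alpha+\beta$ are all non-zero.

\subsection{The example}
Let $F=(F_1,\dots,F_d)$ be given by
\begin{equation}\label{eq:F}
\begin{aligned}
F_1&=x_1+x_d^{a_1}+\kappa\,x_1\big((\alpha-1)M+(\beta+2)N\big),\\
F_j&=x_j+x_{j-1}^{a_j}+c_j\,x_j(\alpha M+\beta N)\qquad(2\le j\le d).
\end{aligned}
\end{equation}

\begin{prop}\label{prop:none}
Let $f=F+O(\|x\|^n)$ with $n>A(1+p_1+\dots+p_d)$. Then $f$ has an isolated fixed point and no trajectory.
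\end{prop}

\begin{proof}
If the fixed point is not isolated, a curve of fixed points gives a non-zero $\gamma\in\cR^d$ with $f(\gamma)=\gamma$. So let $\gamma$ be either such an element or a trajectory, and let $\rho$ be a largest coordinate of $\gamma$. In both cases $f_j(\gamma)-\gamma_j=O(\gamma_j)$, and hence $\gamma_{j-1}^{a_j}=O(\gamma_j)+O(\rho^n)$. Going around the cycle, starting from $\rho$, we get $\rho^A=O(\gamma_j)$ for all $j$. So every $\gamma_j$ is non-zero, and $\rho^n/\gamma_j=o(M(\gamma))$.

Write $\gamma_j\asymp t^{-\omega_j}L^{b_j}$, with $\omega_j>0$ and $b_j\ge0$. Put
\[
X=-tM(\gamma),\qquad U=N(\gamma)/M(\gamma),\qquad Z_j=-t\,\gamma_{j-1}^{a_j}/\gamma_j,\qquad S=X(\alpha+\beta U).
\]
Then $Z_2=XU^2$. For a trajectory, \eqref{eq:hopital} and \eqref{eq:difference} give
\begin{equation}\label{eq:balance}
\begin{aligned}
\omega_1+o(1)&=\kappa X\big(\alpha-1+(\beta+2)U\big)+Z_1+o(X),\\
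\omega_j+o(1)&=c_jS+Z_j+o(X)\qquad(2\le j\le d).
\end{aligned}
\end{equation}
If $f(\gamma)=\gamma$, the same equations hold with $0$ on the left.

\emph{Case 1: $f(\gamma)=\gamma$, or $X\succ1$.} The left-hand sides are $o(X)$. The equation for $j=2$ gives $U^2+\beta U+\alpha=o(1)$. So $U$ is bounded, and its constant term $U_0$ is a root of $T^2+\beta T+\alpha$. Hence $U_0\ne0,1$. The equations now give
\[
Z_1/X=\kappa(1-U_0)^2+o(1),\qquad Z_j/X=c_jU_0^2+o(1)\quad(j\ge2).
\]
Thus $Z_j\asymp X$ for all $j$, and so $1+\eps_j(\omega)=p\cdot\omega$ for all $j$. By \eqref{eq:basis} we get $\omega=(p\cdot\omega)\,\omega^*$, and so $p\cdot\omega^*=1$. This is a contradiction. In particular the fixed point is isolated, and from now on $\gamma$ is a trajectory.

\emph{Case 2: $X=o(1)$.} Here $(XU)^2=XZ_2=o(Z_2)$. The equation for $j=2$ forces $Z_2=O(1)$, and so $XU=o(1)$. Then $Z_j=\omega_j+o(1)\asymp1$ for all $j$, so $\omega=\omega^*$. But $p\cdot\omega^*<1$ then gives $X\succ1$, a contradiction.

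\emph{Case 3: $X\asymp1$.} Then $p\cdot\omega=1$ and $p\cdot b=0$. Since $p_j>0$ and $b_j\ge0$, all the $b_j$ vanish, and $Z_j\asymp t^{-\eps_j(\omega)}$. The equation for $j=2$ shows that $U$ is bounded. So all the $Z_j$ are bounded, and $\omega\in\Delta$.

Replace $X$, $U$, $S$ and the $Z_j$ by their constant terms. Then $X\ne0$, and \eqref{eq:balance} holds without error terms. The set
\[
J=\{j:Z_j=0\}=\{j:\eps_j(\omega)>0\}
\]
is non-empty, and $J=\{j\}$ if and only if $\omega=\omega^j$.

Suppose first that $2\in J$ or $1\notin J$. If $2\in J$, then $U=0$, and by \eqref{eq:alphabeta} the equation $\omega_j=c_jS+Z_j$ also holds for $j=1$. In either case, $\omega_j/c_j=S$ for all $j\in J$. If $J$ contained indices $i<j$, then \eqref{eq:chain} would give $\omega=\omega^j$, which is absurd. So $J=\{j\}$, where either $j=2$, or $j\ge3$. In both cases $\omega_{j-1}=c_{j-1}S+Z_{j-1}$. By \eqref{eq:chain}, $\omega_{j-1}/c_{j-1}=\omega_j/c_j=S$. Hence $j-1\in J$, a contradiction.

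We are left with $1\in J$ and $2\notin J$. The first two equations give
\begin{equation}\label{eq:square}
\kappa\omega_2-\omega_1=\kappa X(1-U)^2 .
\end{equation}
If $J=\{1\}$, then $\omega=\omega^1$, and so $U=1$. By \eqref{eq:alphabeta},
\[
S=(\alpha+\beta)X=\mu(\alpha+\beta+1)X=\mu\omega_2=\omega_3/c_3 .
\]
Thus $3\in J$, a contradiction.

Otherwise $J$ contains some $j\ge3$, and $\omega$ is not a vertex. By Lemma \ref{lem:simplex}(b) and \eqref{eq:square}, $X(1-U)^2$ is real and positive. Also $S=\omega_j/c_j$ is real, and $XU^2=\omega_2-S$ is real and negative by \eqref{eq:chain}. So $X-2XU$ and $\alpha X+\beta XU$ are both real. Since $2\alpha+\beta\ne0$, the numbers $X$ and $U$ are real. Then $X(1-U)^2>0$ and $XU^2<0$ are incompatible.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
Let $a>\nu$ be an even integer. Take
\[
a_3=\nu,\quad a_j=a\ \ (j\ne3),\qquad p_2=1,\quad p_j=2\nu\ \ (j\ne2).
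\]
Then $N=x_1^{\nu+a/2}(x_3\cdots x_d)^\nu$ is a monomial. From $\omega^*_{j-1}=(1+\omega^*_j)/a_j$ we get $\omega^*_j\le1$ for all $j$. It follows that $\omega^*_j\le2/a$ for $j\ne2$, and that $\omega^*_2\le(1+2/a)/\nu$. Hence $p\cdot\omega^*<1$ for large $a$.

The map $F$ in \eqref{eq:F} has order $\nu$. By Proposition \ref{prop:none}, every $f=F+O(\|x\|^n)$ with $n$ large has an isolated fixed point and no trajectory. It is stably degenerate by Proposition \ref{prop:obstruction}, and it has no formal invariant curve by Proposition \ref{prop:curve}. \qed

\begin{rmk}
For a small example, take $d=3$, all $a_j=7$, and $p=(1,1,2)$. The vertices of $\Delta$ are $\frac1{53}(9,10,17)$, $\frac1{64}(27,11,13)$ and $\frac1{29}(6,13,5)$. With $M=xyz^2$ and $N=x^4z$, we obtain
\[
F=\Big(x+z^7+\frac{x(22N-27M)}{19},\ \ y+x^7-\frac{y(99M+122N)}{171},\ \ z+y^7-\frac{5z(99M+122N)}{2223}\Big).
\]
\end{rmk}

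\section{An obstruction in the leading term}\label{sec:homog}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Propositions \ref{prop:obstruction} and \ref{prop:direction}, it is enough to find $H$ with finitely many characteristic directions $[v]$, all of them degenerate and with $DH(v)$ not nilpotent.

For $d=3$, take
\[
H(x,y,z)=\Big(xy^{\nu-1}+\sum_{j=1}^\nu x^{\nu-j}(x-z)^j,\ \ -x^{\nu-1}y,\ \ x^{\nu-1}(x-z)\Big).
\]
Let $H(v)=\lambda v$ with $v=(x,y,z)\ne0$. If $x=0$, the first component gives $z=0$. Otherwise we may take $x=1$. If $y\ne0$, then $\lambda=-1$, and the third component gives $1-z=-z$, which is absurd. So $y=0$, and $0=xH_3-zH_1=(1-z)^{\nu+1}$. The characteristic directions are therefore $[0:1:0]$ and $[1:0:1]$. The map $H$ vanishes at $(0,1,0)$ and $(1,0,1)$, and $\tr DH$ equals $1$ and $-1$ there.

Now let $H$ have the required properties on $\C^d$, and let $q\in\C^d$ be a regular value of $H$. On $\C^d\times\C$ put
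\[
\widetilde H(x,w)=(H(x)-w^\nu q,\ 0).
\]
A non-degenerate direction of $\widetilde H$ would have $w=0$, so there is none. Up to scaling, the zeros of $\widetilde H$ are the points $(x,0)$ with $H(x)=0$, and the finitely many points $(x,1)$ with $H(x)=q$. At each non-zero one, $D\widetilde H$ is block triangular with a diagonal block $DH(x)$. This block is not nilpotent: in the first case by assumption, and in the second because it is invertible. The theorem follows by induction on $d$.
\end{proof}

\begin{thebibliography}{LRSV}
\small
\bibitem[Ab]{Ab} M. Abate, \emph{The residual index and the dynamics of holomorphic maps tangent to the identity}, Duke Math. J. 107 (2001).
\bibitem[AT]{AT} M. Abate and F. Tovena, \emph{Parabolic curves in $\C^3$}, Abstr. Appl. Anal. 2003, no. 5.
\bibitem[BCL]{BCL} F. E. Brochero Mart\'inez, F. Cano and L. L\'opez-Hernanz, \emph{Parabolic curves for diffeomorphisms in $\C^2$}, Publ. Mat. 52 (2008).
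\bibitem[CS]{CS} C. Camacho and P. Sad, \emph{Invariant varieties through singularities of holomorphic vector fields}, Ann. of Math. 115 (1982).
\bibitem[Ca]{Ca} J. Cano, \emph{An extension of the Newton--Puiseux polygon construction to give solutions of Pfaffian forms}, Ann. Inst. Fourier 43 (1993).
\bibitem[Ec]{Ec} J. \'Ecalle, \emph{Les fonctions r\'esurgentes, tome III}, Publ. Math. d'Orsay, 1985.
\bibitem[GL]{GL} X. G\'omez-Mont and I. Luengo, \emph{Germs of holomorphic vector fields in $\C^3$ without a separatrix}, Invent. Math. 109 (1992).
\bibitem[Ha]{Ha} M. Hakim, \emph{Analytic transformations of $(\C^p,0)$ tangent to the identity}, Duke Math. J. 92 (1998).
\bibitem[Hi]{Hi} H. Hironaka, \emph{Resolution of singularities of an algebraic variety over a field of characteristic zero}, Ann. of Math. 79 (1964).
\bibitem[LH]{LH} L. L\'opez-Hernanz, \emph{Local dynamics of tangent to the identity biholomorphisms in dimension two}, arXiv:2610.01520.
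\bibitem[LRSV]{LRSV} L. L\'opez-Hernanz, J. Rib\'on, F. Sanz S\'anchez and L. Vivas, \emph{Stable manifolds of biholomorphisms in $\C^n$ asymptotic to formal curves}, Proc. London Math. Soc. 125 (2022).
\bibitem[LO]{LO} I. Luengo and J. Olivares, \emph{Germs of holomorphic vector fields in $\C^m$ without a separatrix}, Trans. Amer. Math. Soc. 352 (2000).
\bibitem[MR]{MR} S. Mongodi and M. Ruggiero, \emph{Birational properties of tangent to the identity germs without non-degenerate singular directions}, J. London Math. Soc. (2023). Our numbering follows arXiv:2108.00734.
\end{thebibliography}

\end{document}
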